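\documentclass[11pt, reqno, oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{cnv}[nul]{Convention}

\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}[nul]{Corollary}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\NK}{\mathit{NK}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On the cyclotomic defect of the $T(n)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $T(n)$-local sphere differs from its cyclotomic completion when $n \ge 2$. We identify the difference, at every prime and height, as a summand of the $T(n)$-localized algebraic $K$-theory of an explicit ring of height $n-1$.
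\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hahn's theorem \cite{Hahn} determines which Morava $K$-theories can detect an $\mathbb{E}_\infty$-ring. Since the telescope conjecture is false, this leaves much of the Bousfield class of such a ring undetermined.

The basic example is the cyclotomic $\bZ_p$-extension $\bS^{(n)}_\infty$ of the $T(n)$-local sphere $\bS_{T(n)}$ \cite{CSY}. It is a nonzero $T(n)$-local $\mathbb{E}_\infty$-ring, and its Galois group has a topological generator $\gamma$. Localization at $\bS^{(n)}_\infty$ inside $\Sp_{T(n)}$ is called \emph{cyclotomic completion}, and it gives a fiber sequence
\[\bD_n \longrightarrow \bS_{T(n)} \longrightarrow \bS_{T(n)}^{\mathrm{cyc}}.\]
We call $\bD_n$ the \emph{cyclotomic defect}. It is $K(n)$-acyclic, and the disproof of the telescope conjecture by Burklund--Hahn--Levy--Schlank \cite{BHLS} shows that it is nonzero for $n \ge 2$. They detect it using the algebraic $K$-theory of a ring of height $n-1$. We prove that $K$-theory recovers the whole of $\bD_n$.

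If $A$ is a ring spectrum with an automorphism $\gamma$, let $A[t;\gamma]$ be the twisted polynomial ring, and let $\NK(A;\gamma)$ be the fiber of the map $K(A[t;\gamma]) \to K(A)$ that sets $t=0$.

\begin{thm}\label{thm:main}
For every prime $p$ and every height $h \ge 1$, there is an equivalence of $T(h+1)$-local spectra
\[L_{T(h+1)} \NK\big(\bS^{(h)}_\infty;\gamma\big) \;\simeq\; \bigoplus_{k \ge 1,\; p \nmid k} \Sigma\, \bD_{h+1}.\]
\end{thm}

The right side is defined in terms of the sphere alone, while the ring on the left is $T(h)$-local before $t$ is adjoined. For $h=1$ and $p$ odd, that ring is the $p$-complete Adams summand, and $\gamma$ is an Adams operation.

\begin{cor}\label{cor:main}
For every prime $p$ and every $h \ge 1$, the unit map
\[\bS_{T(h+1)} \longrightarrow L_{T(h+1)}K(\bS_{T(h)}) \times \bS^{(h+1)}_\infty\]
is descendable; that is, its target generates $\Sp_{T(h+1)}$ as a thick tensor ideal. In particular,
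\[\langle T(h+1)\rangle = \big\langle T(h+1) \otimes K(\bS_{T(h)})\big\rangle \vee \big\langle T(h+1) \otimes \bS^{(h+1)}_\infty \big\rangle.\]
\end{cor}

Most of the proof applies to any $\bZ_p$-extension of any $T(h+1)$-local $\mathbb{E}_\infty$-ring.

\begin{dfn}\label{dfn:extension}
A \emph{$\bZ_p$-extension} of a $T(n)$-local $\mathbb{E}_\infty$-ring $R$ is a sequence $R=R_0 \to R_1 \to \cdots$ of $T(n)$-local $\mathbb{E}_\infty$-rings such that:
\begin{enumerate}
\item $R_s$ is a $C_{p^s}$-Galois extension of $R$ in the sense of Rognes \cite{Rognes}.
\item The map $R_s \to R_{s+1}$ is $C_{p^{s+1}}$-equivariant and identifies $R_s$ with $R_{s+1}^{hC_p}$.
\end{enumerate}
Write $R_\infty$ for the $T(n)$-local colimit. The \emph{defect} $\bD(R_\bullet)$ is the fiber of the localization of $R$ at $R_\infty$, taken in $T(n)$-local $R$-modules.
\end{dfn}

Let $Q_s=\bS^{\bZ/p^s}[t;\gamma]$, where $\gamma$ translates $\bZ/p^s$ by $1$. This is the path algebra of an oriented cycle with $p^s$ vertices, on which $C_{p^s}$ acts by rotation. We write $\widetilde{K}$ for $K$-theory relative to $t=0$.

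\begin{thm}\label{thm:general}
Let $h \ge 1$, and let $R_\bullet$ be a $\bZ_p$-extension of a $T(h+1)$-local $\mathbb{E}_\infty$-ring $R$. There is an equivalence of $T(h+1)$-local $R$-modules
\[\colim_s \Big(L_{T(h+1)}\widetilde{K}(L_{T(h)}Q_s) \otimes R_s\Big)^{hC_{p^s}} \;\simeq\; \bigoplus_{k \ge 1,\; p \nmid k} \Sigma\, \bD(R_\bullet).\]
Every $T(h+1)$-local $R$-module $X$ with $X \otimes_R R_\infty \simeq 0$ is a retract of $X \otimes L_{T(h+1)}K(\bS_{T(h)})$.
\end{thm}

\begin{rmk}
The closest earlier result is due to Devalapurkar--Hahn--Lee--Yuan \cite{DHLY}, who prove that $\bS_{T(2)} \to L_{T(2)}K(L_{K(1)}\bS)$ is descendable. For $h=1$ this is stronger than Corollary \ref{cor:main}, because it needs no cyclotomic factor. We do not know whether that factor can be removed for $h \ge 2$. What Theorem \ref{thm:main} adds is an identification of the defect itself, valid at all heights.
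\end{rmk}

To prove Theorem \ref{thm:general}, we compare $L_{T(h)}Q_s$ with the connective ring $Q_s$, whose localized $K$-theory is given by topological cyclic homology. For each fixed $s$, the two differ by the $K$-theory of a category of type $h+1$ modules. The main technical point is that this difference vanishes in the colimit.

\begin{thm}\label{thm:technical}
In the situation of Theorem \ref{thm:general}, the natural map
\[\colim_s \Big(L_{T(h+1)}\widetilde{K}(Q_s) \otimes R_s\Big)^{hC_{p^s}} \longrightarrow \colim_s \Big(L_{T(h+1)}\widetilde{K}(L_{T(h)}Q_s) \otimes R_s\Big)^{hC_{p^s}}\]
is an equivalence.
\end{thm}

The argument runs as follows. A class in $\TC$ of a path algebra has a sequence of ghost components, as a Witt vector does. We model the type $h+1$ term by placing on each edge of the cycle a space that is $T(h+1)$-locally a sphere with null diagonal. Its classes have only finitely many nonzero ghost components, and the passage from $s$ to $s+1$ discards the lowest ones, which gives Theorem \ref{thm:technical}. For $Q_s$ itself, the ghost components are eventually constant. Their limiting values define a map to $\bigoplus \Sigma R$ whose source is $R_\infty$-acyclic and whose cofiber is $R_\infty$-local, and this gives Theorem \ref{thm:general}. Finally, cyclotomic redshift \cite{BMCSY} lets us move the twist by $R_s$ inside $K$-theory.

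\begin{rmk}
Several of the ideas used here are borrowed. The use of $K$-theory along towers of $\bZ$-actions to study the telescopic sphere comes from \cite{Levy} and \cite{BHLS}. The description of $\TC$ by lifts of Frobenius is that of B\"okstedt--Hsiang--Madsen \cite{BHM}, in the form given by Nikolaus--Scholze \cite{NS}. The vanishing of the diagonal in Proposition \ref{prop:space} goes back to Kuhn \cite{KuhnAQ} and Heuts \cite{Heuts}. Hahn's theorem enters through the purity theorem of \cite{LMMT,CMNN}, whose proof relies on it.
\end{rmk}

\begin{rmk}
The conjecture proved in \cite{Hahn} is part of Hovey's problem of classifying the Bousfield classes of $\mathbb{E}_\infty$-rings \cite{Hovey}. We do not solve that problem, nor do we reprove that $\bD_n \neq 0$. Redshift \cite{Yuan,BSY} says that the $\mathbb{E}_\infty$-ring $K(\bS_{T(h)})$ is not $T(h+1)$-acyclic. Theorem \ref{thm:general} says that it detects every $T(h+1)$-local module that is killed by a $\bZ_p$-extension.
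\end{rmk}

\section{Cyclic quivers and their localized $K$-theory}

From now on $p$ is a prime, $h \ge 1$ is an integer, and $R_\bullet$ is a $\bZ_p$-extension of a $T(h+1)$-local $\mathbb{E}_\infty$-ring $R$.

\begin{cnv}
Spectra are $p$-local, and group actions are Borel actions. We abbreviate $L_{T(h+1)}$ to $L$, and write $L_m^f$ for localization at $T(0) \oplus \cdots \oplus T(m)$. Tensor products and colimits of $T(m)$-local objects are formed in $\Sp_{T(m)}$, and all $R$-modules are $T(h+1)$-local. The functor $K$ is nonconnective $K$-theory, and $\TC$ is $p$-completed.
\end{cnv}

\begin{rmk}\label{rmk:inputs}
We use the following results.
\begin{enumerate}
\item \emph{Tate vanishing} \cite{KuhnTate}. For a finite group acting on an object of $\Sp_{T(h+1)}$, the norm map from homotopy orbits to homotopy fixed points is an equivalence.
\item \emph{Purity} \cite{LMMT,CMNN}. The functor $LK$ inverts the $T(h) \oplus T(h+1)$-equivalences of $\mathbb{E}_1$-rings. In particular $LK(A) \simeq LK(L^f_{h+1}A)$ and $LK(L_h^fA) \simeq LK(L_{T(h)}A)$.
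\item \emph{The trace}. For a connective $\mathbb{E}_1$-ring $A$, the map $LK(A) \to L\TC(A)$ is an equivalence. Indeed, its fiber depends only on $\pi_0A$ \cite{DGM}, and $K(\bZ)$-modules are $T(n)$-acyclic for $n \ge 2$ \cite{Mitchell}.
\item \emph{Colimits} \cite{CMM}. The functor $\TC/p$ commutes with colimits of connective cyclotomic spectra.
\end{enumerate}
\end{rmk}

\begin{dfn}
A \emph{tower} $Z_\bullet$ is a sequence of objects $Z_s$ with $C_{p^s}$-action, for $s \ge 0$, together with $C_{p^{s+1}}$-equivariant maps $\theta:Z_s \to Z_{s+1}$. For a spectrum $Z$ with $C_{p^s}$-action and a tower of spectra $Z_\bullet$, define $R$-modules
\[\Phi_s(Z)=(LZ \otimes R_s)^{hC_{p^s}}, \qquad \Phi(Z_\bullet)=\colim_s \Phi_s(Z_s).\]
\end{dfn}

\begin{lem}\label{lem:Phi}
These functors have the following properties.
\begin{enumerate}
\item $\Phi_s$ preserves colimits, and $\Phi_s(\Sigma^\infty_+C_{p^s}) \simeq R_s$.
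\item If $Z$ has a $C_{p^s}$-action, then $\Phi_s(Z) \to \Phi_{s+1}(Z)$ is an equivalence.
\item $\Phi(Z_\bullet) \otimes_R R_\infty \simeq L(\colim_s Z_s) \otimes R_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By Tate vanishing, the fixed points in question commute with colimits and with tensoring by objects that have trivial action. This gives (1), and it gives (2) because $R_{s+1}^{hC_p} \simeq R_s$. Since $R_s \otimes_R R_s$ is coinduced, it also shows that the $R_s$-linear extension
\[\Phi_s(Z_s) \otimes_R R_s \to LZ_s \otimes R_s\]
of the forgetful map is an equivalence. These maps are compatible as $s$ varies, and their colimit is (3).
\end{proof}

\begin{dfn}
For an $\mathbb{E}_1$-ring $A$ with an automorphism $\gamma$, let $A_\gamma$ be the bimodule $A$ with its right action twisted by $\gamma$. The ring $A[t;\gamma]$ is the tensor algebra on $A_\gamma$ over $A$.

For a spectrum $V$, let $Q_s(V)$ be the tensor algebra on $(\bS^{\bZ/p^s})_\gamma \otimes V$ over $\bS^{\bZ/p^s}$, so that $Q_s=Q_s(\bS)$. It is graded by \emph{weight}, with $\bS^{\bZ/p^s} \otimes V^{\otimes w}$ in weight $w \ge 0$. The translations of $\bZ/p^s$ and the projections $\bZ/p^{s+1} \to \bZ/p^s$ make $Q_\bullet(V)$ a tower of graded rings, naturally in $V$.

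For these rings and their localizations, a tilde over $K$, $\TC$ or $\THH$ denotes the fiber of the map induced by projection to weight $0$.
\end{dfn}

\begin{prop}\label{prop:space}
There is a pointed connected space $M$ such that:
\begin{enumerate}
\item $L_h^f\Sigma^\infty M \simeq 0$ and $L\Sigma^\infty M \simeq \bS_{T(h+1)}$.
\item The diagonal $L\Sigma^\infty M \to (L\Sigma^\infty M)^{\otimes p}$ is $C_p$-equivariantly null.
\end{enumerate}
\end{prop}

\begin{proof}
Bousfield \cite{Bousfield} constructs a left adjoint $\Theta$ to the Bousfield--Kuhn functor; see also \cite{Heuts}. It is a functor from $\Sp_{T(h+1)}$ to pointed connected spaces with $\Theta(0) \simeq *$, its values are $T(i)$-acyclic for $0 \le i \le h$, and there is a natural equivalence $L\Sigma^\infty\Theta(E) \simeq E$. The space $M=\Theta(\bS_{T(h+1)})$ therefore satisfies (1).

The diagonals of the spaces $\Theta(E)$ give a natural transformation $E \to (E^{\otimes p})^{hC_p}$ between reduced endofunctors of $\Sp_{T(h+1)}$. Every reduced functor $D$ has assembly maps $\Sigma D(\Sigma^{-1}E) \to D(E)$. These are natural in $D$, and they are equivalences for the identity functor. Our transformation thus factors through
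\[\lim_j \Sigma^j\big((\Sigma^{-j}E)^{\otimes p}\big)^{hC_p} \simeq \Big(\lim_j \Sigma^j(\Sigma^{-j}E)^{\otimes p}\Big)^{hC_p}.\]
On underlying spectra, the maps in the inner limit are induced by the diagonal $S^1 \to S^p$, so they are null. The limit is therefore zero, which proves (2).
\end{proof}

We fix such a space $M$.

\begin{prop}\label{prop:localization}
There is a fiber sequence of towers
\[L\widetilde{K}(Q_\bullet(\Sigma^\infty M)) \longrightarrow L\widetilde{K}(Q_\bullet) \longrightarrow L\widetilde{K}(L_{T(h)}Q_\bullet).\]
\end{prop}

\begin{proof}
For an $\mathbb{E}_1$-ring $A$, put $K'(A)=\fib\big(LK(A) \to LK(L_{T(h)}A)\big)$. By purity, this is also the fiber of $LK(L^f_{h+1}A) \to LK(L_h^fA)$. Choose a finite spectrum $F$ of type $h+1$. The localization theorem identifies $K'(A)$ with $LK$ of the thick subcategory of $L^f_{h+1}A$-modules generated by $L^f_{h+1}A \otimes F$. The endomorphism ring of this generator is $L(A \otimes \mathrm{End}(F))$. Hence $K'$ inverts $T(h+1)$-equivalences of rings.

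Both $L^f_{h+1}\Sigma^\infty M$ and $\fib(L^f_{h+1}\bS \to L^f_h\bS)$ are $L^f_{h+1}$-local and $L_h^f$-acyclic. They have the same $T(h+1)$-localization, so they are equivalent. The resulting map $\Sigma^\infty M \to L^f_{h+1}\bS$ lifts to $V=\tau_{\ge 0}L^f_{h+1}\bS$, and we obtain $T(h+1)$-equivalences
\[\Sigma^\infty M \longrightarrow V \longleftarrow \bS.\]
These induce equivalences of towers $K'(Q_\bullet(\Sigma^\infty M)) \simeq K'(Q_\bullet(V)) \simeq K'(Q_\bullet)$ over $K'(\bS^{\bZ/p^\bullet})$. The positive weights of $Q_s(\Sigma^\infty M)$ are $T(h)$-acyclic, so the reduced part of $K'(Q_s(\Sigma^\infty M))$ is $L\widetilde{K}(Q_s(\Sigma^\infty M))$.
\end{proof}

\section{Ghost components for a cyclic quiver}\label{sec:ghost}

By Remark \ref{rmk:inputs}(3), the first two terms of Proposition \ref{prop:localization} can be computed with $\TC$. In this section we describe both by ghost components and prove Theorem \ref{thm:technical}. Let $U$ denote either $M$ or $S^0$, and set
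\[X_s=\widetilde{\THH}(Q_s(\Sigma^\infty U))^\wedge_p.\]
These form a tower of connective cyclotomic spectra.

\begin{rmk}\label{rmk:cyclic-bar}
The ring $Q_s(\Sigma^\infty U)$ is $C_{p^s}$-equivariantly Morita equivalent to the suspension spectrum of a category enriched in pointed spaces. This category has object set $\bZ/p^s$, and it is freely generated by one copy of $U$ for each edge $i \to i+1$. The usual analysis of its cyclic bar construction, as in \cite{CarlssonCohen,BHM}, shows that $X_s$ is the $p$-completed sum of the spectra
\[X_{s,w}=\Sigma^\infty\big((S^1 \times \bZ/p^s)_+ \wedge_{C_w} U^{\wedge w}\big)^\wedge_p,\]
where the weight $w$ runs over the positive multiples of $p^s$. Here $C_w$ rotates $S^1$, translates $\bZ/p^s$, and permutes the smash factors. For all other $w$ we put $X_{s,w}=0$.

Let $\pi$ be the endomorphism of $S^1 \times C_{p^s}$ that is the $p$th power map on $S^1$ and the identity on $C_{p^s}$. Its kernel is $C_p \subset S^1$. Repeating a closed path $p$ times gives an $S^1 \times C_{p^s}$-equivariant map $\pi^*X_{s,w} \to X_{s,pw}$. It is obtained by applying $(S^1 \times \bZ/p^s)_+ \wedge_{C_{pw}} (-)$ to the diagonal $U^{\wedge w} \to U^{\wedge pw}$. Its adjoint
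\[\psi:X_{s,w} \longrightarrow X_{s,pw}^{hC_p}\]
lifts the cyclotomic Frobenius, meaning that $\varphi \simeq \mathrm{can} \circ \psi$ \cite[\S IV.3]{NS}. We write $\bar\psi:X_s \to X_s$ for the underlying nonequivariant map.

The transition map $\theta:X_s \to X_{s+1}$ comes from a map of graded rings. It therefore commutes with $\varphi$ and is a sum of maps $\theta_w:X_{s,w} \to X_{s+1,w}$. It need not commute with $\psi$.
\end{rmk}

\begin{dfn}
Put
\[N_s=\Phi_s(\TC(X_s)), \qquad G_{s,w}=\Phi_s\big((LX_{s,w})^{hS^1}\big).\]
The \emph{ghost component} $g_w:N_s \to G_{s,w}$ is induced by $\TC(X_s) \to X_s^{hS^1} \to (LX_{s,w})^{hS^1}$. We keep the names $\psi$ and $\theta$ for the induced maps
\[\psi:G_{s,w} \to G_{s,pw}, \qquad \theta:G_{s,w} \to G_{s+1,w}, \qquad \theta:N_s \to N_{s+1}.\]
By naturality, $g_w\theta \simeq \theta g_w$.
\end{dfn}

\begin{lem}\label{lem:ghost}
There is a fiber sequence of $R$-modules
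\[H_s \longrightarrow N_s \xrightarrow{\;d\;} \bigoplus_{w} G_{s,w}\]
in which the components of $d$ are
\[d_w=\begin{cases} g_w-\psi g_{w/p} & \text{if } p^{s+1} \mid w,\\ g_w & \text{otherwise.}\end{cases}\]
If $U=M$, then $H_s \simeq 0$. If $U=S^0$, then $H_s$ is an extension of two shifts of $\bigoplus_{p \nmid k}R_s$.
\end{lem}

\begin{proof}
Since $\varphi \simeq \mathrm{can} \circ \psi$, the spectrum $\TC(X_s)$ is the fiber of the composite
\[X_s^{hS^1} \xrightarrow{1-\psi^{hS^1}} X_s^{hS^1} \longrightarrow X_s^{tS^1}.\]
After $p$-completion it is therefore the pullback of $1-\psi^{hS^1}$ along the norm $\Sigma (X_s)_{hS^1} \to X_s^{hS^1}$. By \cite[Proposition IV.3.4 and Lemma IV.3.5]{NS}, the forgetful map identifies the fiber of $1-\psi^{hS^1}$ with the fiber of $1-\bar\psi:X_s \to X_s$. We obtain a $C_{p^s}$-equivariant fiber sequence
\[\fib(1-\bar\psi) \longrightarrow \TC(X_s) \longrightarrow \big(\Sigma (X_s)_{hS^1}\big)^\wedge_p.\]

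Each $X_{s,w}$ is induced from a spectrum $W$ with $C_w$-action. The norm $\Sigma(X_{s,w})_{hS^1} \to (LX_{s,w})^{hS^1}$ is then the suspension of $W_{hC_w} \to (LW)^{hC_w}$, which is a $T(h+1)$-equivalence by Tate vanishing. Applying $\Phi_s$ gives the desired sequence, with $H_s=\Phi_s(\fib(1-\bar\psi))$. The formula for $d_w$ is the weight $w$ part of the pullback square.

If $U=M$, then $X_{s,w}$ is $w$-connective, so $X_s$ is the product of its weight summands. As $\bar\psi$ raises weight, $1-\bar\psi$ is an equivalence.

If $U=S^0$, then each nonzero $X_{s,w}$ is the $p$-completion of $\Sigma^\infty_+Y_s$, where $Y_s$ is the circle $\mathbb{R}/p^s\bZ$. The map $\bar\psi:X_{s,w} \to X_{s,pw}$ is induced by the identity of $Y_s$. The cofiber of $1-\bar\psi$ is thus the $p$-completion of $\bigoplus_{p \nmid k}\Sigma^\infty_+Y_s$, with one summand for each sequence of weights $kp^s,kp^{s+1},\dots$. The group $C_{p^s}$ acts on $Y_s$ by integer translations, so $Y_s$ has one free orbit of $0$-cells and one free orbit of $1$-cells. Now apply Lemma \ref{lem:Phi}(1).
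\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
Take $U=M$. By Proposition \ref{prop:localization}, we must show that $\colim_s N_s \simeq 0$.

The $C_{pw}$-equivariant diagonal $M^{\wedge w} \to M^{\wedge pw}$ is the multiplicative induction, from $C_p$ to $C_{pw}$, of the diagonal $M \to M^{\wedge p}$. The symmetric monoidal functor $L\Sigma^\infty$ commutes with multiplicative induction, and the multiplicative induction of $0$ is $0$. By Proposition \ref{prop:space}(2), the first diagonal is therefore equivariantly null after applying $L\Sigma^\infty$. It follows that every map $\psi:G_{s,w} \to G_{s,pw}$ is null. By Lemma \ref{lem:ghost}, the $g_w$ are then the components of an equivalence $N_s \simeq \bigoplus_w G_{s,w}$.

Let $y:F \to N_s$ be a map from a compact $R$-module. Only finitely many $g_w(y)$ are nonzero, so there is an $r \ge s$ with $g_w(y)=0$ for all $w \ge p^r$. Since $G_{r,w}=0$ for $w<p^r$, all ghost components of $\theta^{r-s}y$ vanish. Hence $\theta^{r-s}y=0$. The category of $R$-modules is compactly generated, so the colimit is zero.
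\end{proof}

For the rest of the paper we take $U=S^0$. Now $\psi$ is nonzero, and we need to know how it interacts with $\theta$.

\begin{lem}\label{lem:key}
Let $s \ge 0$.
\begin{enumerate}
\item If $p^{s+1} \mid w$, then the maps $\theta\psi$ and $\psi\theta$ from $G_{s,w}$ to $G_{s+1,pw}$ are homotopic.
\item If $p \nmid k$, then $\theta\psi:G_{s,kp^s} \to G_{s+1,kp^{s+1}}$ is an equivalence, and $G_{0,k} \simeq \Sigma R$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof suspension spectra, including $\bS$, are $p$-completed. Thus $X_{s,w}=\Sigma^\infty_+Y_s$ for $p^s \mid w$, and $z \in S^1=\mathbb{R}/\bZ$ acts on $Y_s=\mathbb{R}/p^s\bZ$ by adding $wz$. The homology groups in degrees $0$ and $1$ are both $\bZ_p$.

We first compute $\theta_w$ on homology when $p^{s+1} \mid w$. Let $\epsilon_i \in \pi_0Q_s$ be the idempotent at the vertex $i$. In degree $0$ the homology is generated by the Hochschild class of $\epsilon_it^w$, for any $i$. The ring map $Q_s \to Q_{s+1}$ sends $\epsilon_i$ to a sum of $p$ such idempotents, so $\theta_w$ is multiplication by $p$ in degree $0$. The fundamental class of $S^1$ acts from degree $0$ to degree $1$, by $w/p^s$ on $X_{s,w}$ and by $w/p^{s+1}$ on $X_{s+1,w}$. Since $\theta_w$ commutes with this action, it is multiplication by $1$ in degree $1$.

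For (1), let $\Gamma=S^1 \times C_{p^{s+1}}$. We have $X_{s,pw}=\pi^*X_{s,w}$ and $X_{s+1,pw}=\pi^*X_{s+1,w}$, and in both cases $\psi$ is the unit of the adjunction between $\pi^*$ and $(-)^{hC_p}$. It suffices to show that the $\Gamma$-equivariant map
\[\delta=\theta_{pw}-\pi^*\theta_w:X_{s,pw} \longrightarrow X_{s+1,pw}\]
is equivariantly null. We have just seen that it is zero on homology in degree $1$.

The adjoint of $\delta$ is $\theta_{pw}^{hC_p}\psi-\psi\theta_w$. Its composite with $\mathrm{can}$ is null, because $\theta$ commutes with $\varphi$. It therefore lifts along the norm to a $\Gamma$-equivariant map
\[\delta':X_{s,w} \longrightarrow (X_{s+1,pw})_{hC_p}.\]
In weight $w$ we have $Y_{s+1}=\Gamma/\Lambda$, where $\Lambda \cong C_w$ acts trivially on $Y_s$. In weight $pw$ the stabilizer is $\Lambda'=\pi^{-1}\Lambda \cong C_{pw}$. The target of $\delta'$ is thus induced from the $\Lambda$-spectrum $\bS_{hC_p}$. By the Wirthm\"uller isomorphism, it is coinduced from $\Sigma\bS_{hC_p}$. Hence $\delta'$ lies in the group
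\[\big[\Sigma^\infty_+Y_s,\;\Sigma(\bS_{hC_p})^{h\Lambda}\big] \cong \pi_{-1}\bS_{h\Lambda'} \oplus \pi_0\bS_{h\Lambda'} \cong \bZ_p.\]
Here we used the Tate orbit lemma \cite[Lemmas I.2.1 and II.4.1]{NS}, by which the norm $\bS_{h\Lambda'} \to (\bS_{hC_p})^{h\Lambda}$ is an equivalence.

The counit of the coinduction is the collapse map $\Sigma^\infty_+Y_{s+1} \to \Sigma\bS$, which is an isomorphism on homology in degree $1$. The effect of $\delta$ in that degree is therefore the image of $\delta'$ under the transfer $\pi_0\bS_{h\Lambda'} \to \pi_0\bS$. This transfer is multiplication by $pw$ on $\bZ_p$, so it is injective. Hence $\delta'=0$, and so $\delta=0$.

For (2), put $w=kp^s$. The circle acts transitively, with stabilizer $C_k$, on $Y_s$ in weight $w$ and on $Y_{s+1}$ in weight $pw$. If $X$ is either $X_{s,w}$ or $X_{s+1,pw}$, it follows that
\[X^{hS^1} \simeq \Sigma\bS^{hC_k} \simeq \Sigma\bS, \qquad (LX)^{hS^1} \simeq L(X^{hS^1}),\]
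and that $X^{hS^1} \to X$ is an isomorphism on homology in degree $1$. In particular $G_{0,k} \simeq \Sigma R$. The map $\theta\psi:X_{s,w}^{hS^1} \to X_{s+1,pw}^{hS^1}$ covers $\theta_{pw}\bar\psi$, which is an isomorphism on homology in degree $1$. So $\theta\psi$ is an equivalence, and (2) follows from Lemma \ref{lem:Phi}(2).
\end{proof}

\section{The defect of a $\bZ_p$-extension}

We continue with $U=S^0$, and write
\[N=\colim_s N_s, \qquad P=\bigoplus_{k \ge 1,\; p \nmid k}\Sigma R.\]
By Theorem \ref{thm:technical}, $N$ is the left side of the equivalence in Theorem \ref{thm:general}. We will show that it is the $R_\infty$-acyclic part of $P$. In this section $[-,-]$ denotes homotopy classes of $R$-module maps.

\begin{prop}\label{prop:acyclic}
We have $N \otimes_R R_\infty \simeq 0$.
\end{prop}

\begin{proof}
For each $w \ge 1$, the spectrum $X_{s,w}$ is zero once $p^s>w$. Thus $\colim_s X_s$ vanishes modulo $p$. By Remark \ref{rmk:inputs}(4), so does $\colim_s\TC(X_s)$. The claim follows from Lemma \ref{lem:Phi}(3).
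\end{proof}

\begin{dfn}
A map $j:J \to R$ of $R$-modules is \emph{negligible} if $J$ is compact and the composite $J \to R \to R_\infty$ is null. For a map $y:F \to Z$ of $R$-modules, write $j \cdot y$ for the map $j \otimes_R y:J \otimes_R F \to Z$.
\end{dfn}

\begin{prop}\label{prop:limit}
There is a homomorphism $e:[F,N] \to [F,P]$, natural in the compact $R$-module $F$, with the following properties for all negligible maps $j$ and $j'$.
\begin{enumerate}
\item If $e(y)=0$, then $j \cdot j' \cdot y=0$.
\item For every $x \in [F,P]$, the class $j \cdot j' \cdot x$ is in the image of $e$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P_s=\bigoplus_{p \nmid k}G_{s,kp^s}$, a summand of $\bigoplus_wG_{s,w}$. We use the equivalences $\theta\psi$ of Lemma \ref{lem:key}(2) to identify every $P_s$ with $P$. Call $y \in [F,N_s]$ \emph{normal} if $d(y)$ lies in $[F,P_s]$, that is, if $d_w(y)=0$ whenever $p^{s+1} \mid w$.

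Lemma \ref{lem:key}(1) gives $d_w(\theta y)=\theta d_w(y)$ whenever $p^{s+2} \mid w$. As $F$ is compact, only finitely many $d_w(y)$ are nonzero. It follows that $\theta^ry$ is normal for all large $r$. If $y$ is itself normal, then so is $\theta y$, and for $p \nmid k$ we have
\[d_{kp^{s+1}}(\theta y)=\theta g_{kp^{s+1}}(y)=\theta\psi g_{kp^s}(y)=\theta\psi d_{kp^s}(y).\]
So $d(y)$ and $d(\theta y)$ are the same element of $[F,P]$. We may therefore define $e$ on $[F,N]=\colim_s[F,N_s]$ by applying $d$ to any normal representative.

By compactness, $j$ and $j'$ become null in $R_s$ for all large $s$. For such $s$, each of them induces the null map when tensored with an $R_s$-module. Since $H_s$ is an extension of two $R_s$-modules, $j \cdot j' \cdot u=0$ for every map $u$ to $H_s$ or to $\Sigma H_s$.

Suppose that $e(y)=0$. For all large $s$, the class $y$ has a representative in $[F,N_s]$ that is killed by $d$, and this representative lifts to $H_s$. This proves (1). For (2), regard $x$ as a map to $P_s \subset \bigoplus_wG_{s,w}$, with $s$ large. The image of $j \cdot j' \cdot x$ in $\Sigma H_s$ is null, so $j \cdot j' \cdot x=d(y)$ for some $y$. This $y$ is normal, and $e(y)=j \cdot j' \cdot x$.
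\end{proof}

Call an $R$-module \emph{$R_\infty$-nilpotent} if it lies in the thick tensor ideal generated by $R_\infty$. Such a module is $R_\infty$-local.

\begin{prop}\label{prop:nilpotent}
There is a map of $R$-modules $N \to P$ whose cofiber is $R_\infty$-nilpotent.
\end{prop}

\begin{proof}
The sequential colimits of compact $R$-modules are exactly the $\omega_1$-compact $R$-modules. They are closed under shifts, countable colimits and tensor products. They include $R$, because $\bS_{T(h+1)}$ is a sequential colimit of localized finite spectra of type $h+1$. They therefore include the dualizable modules $R_s$. By Lemma \ref{lem:ghost} and its proof, $N$ is built from shifts of the $R_s$ by countable colimits. So we may write $N=\colim_iF_i$ with each $F_i$ compact.

Applying $e$ to the maps $F_i \to N$ gives a compatible family of classes in $[F_i,P]$. By the Milnor sequence, this family comes from a map $N \to P$. Every map from a compact module to $N$ factors through some $F_i$, so this map induces $e$. Let $Z$ be its cofiber.

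Let $z:F \to Z$ be a map with $F$ compact, and let $j_1,\dots,j_4$ be negligible. The image of $z$ in $[F,\Sigma N]$ is killed by $e$. By Proposition \ref{prop:limit}(1), the class $j_3 \cdot j_4 \cdot z$ lifts to $P$. By Proposition \ref{prop:limit}(2), we then have $j_1 \cdot j_2 \cdot j_3 \cdot j_4 \cdot z=0$.

Now let $I$ be the fiber of $R \to R_\infty$, and take tensor products over $R$. Writing $I$ and $Z$ as filtered colimits of compact modules, we see that
\[\beta:I^{\otimes 4} \otimes Z \longrightarrow Z\]
is a phantom map: it vanishes on every compact module mapping to its source. The map $\alpha=I^{\otimes 4} \otimes \beta$ is then phantom as well. Its source is a sequential colimit of compact modules, so the telescope presentation of that colimit shows that $\alpha$ factors through a sum of compact modules. Hence $\beta\alpha:I^{\otimes 8} \otimes Z \to Z$ is null. It follows that $Z$ is a retract of $(R/I^{\otimes 8}) \otimes Z$, which has a finite filtration with quotients $R_\infty \otimes I^{\otimes i} \otimes Z$.
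\end{proof}

\begin{cor}\label{cor:identification}
Let $\widehat{R}$ be the localization of $R$ at $R_\infty$. Then $\widehat{R}$ is $R_\infty$-nilpotent, the $R_\infty$-acyclic part of any $R$-module $X$ is $X \otimes_R \bD(R_\bullet)$, and
\[N \simeq \bigoplus_{p \nmid k}\Sigma\,\bD(R_\bullet).\]
\end{cor}

\begin{proof}
By Propositions \ref{prop:acyclic} and \ref{prop:nilpotent}, the sequence $N \to P \to Z$ exhibits $N$ as the acyclic part of $P$ and $Z$ as its localization. Since $\Sigma R$ is a retract of $P$, the module $\Sigma\widehat{R}$ is a retract of $Z$, and so it is nilpotent. For any $X$, the sequence
\[X \otimes_R \bD(R_\bullet) \longrightarrow X \longrightarrow X \otimes_R \widehat{R}\]
therefore has acyclic first term and local last term. Taking $X=P$ gives the formula for $N$.
\end{proof}

For the cyclotomic extension, it was already known that this localization is smashing \cite{BCSY}.

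\begin{proof}[Proof of Theorem \ref{thm:general}]
Theorem \ref{thm:technical} and Corollary \ref{cor:identification} give the equivalence. The rings $L_{T(h)}Q_s$ form a tower of $\bS_{T(h)}$-algebras, so its left side is an $LK(\bS_{T(h)})$-module in $R$-modules. If $X \otimes_R R_\infty \simeq 0$, then $X \simeq X \otimes_R \bD(R_\bullet)$ is a retract of the $LK(\bS_{T(h)})$-module $X \otimes_R \Sigma^{-1}N$. The unit map $X \to X \otimes LK(\bS_{T(h)})$ therefore has a retraction.
\end{proof}

It remains to specialize to the cyclotomic extension.

\begin{cnv}
Carmeli--Schlank--Yanovski \cite{CSY} construct compatible faithful $(\bZ/p^r)^\times$-Galois extensions $\bS_{T(m)}[\omega^{(m)}_{p^r}]$ of $\bS_{T(m)}$. Let $q=p$ if $p$ is odd and $q=4$ if $p=2$. Then $\bZ_p^\times=\Delta \times (1+q\bZ_p)$, with $\Delta \cong (\bZ/q)^\times$. We put $\gamma=1+q$ and
\[\bS^{(m)}_s=\bS_{T(m)}[\omega^{(m)}_{qp^s}]^{h\Delta}.\]
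This is a $\bZ_p$-extension of $\bS_{T(m)}$, and its defect is $\bD_m$. There are equivariant equivalences
\[\bS^{(m)}_s \otimes \bS_{T(m)}[\omega^{(m)}_q] \simeq \bS_{T(m)}[\omega^{(m)}_{qp^s}].\]
In particular, $\bS^{(m)}_\infty$ and $\bS_{T(m)}[\omega^{(m)}_{p^\infty}]$ define the same localization.
\end{cnv}

\begin{rmk}\label{rmk:redshift}
The cyclotomic redshift theorem of Ben-Moshe--Carmeli--Schlank--Yanovski \cite[Theorem B and \S 4]{BMCSY} provides equivalences
\[LK\big(B \otimes \bS_{T(h)}[\omega^{(h)}_{p^r}]\big) \simeq LK(B) \otimes \bS_{T(h+1)}[\omega^{(h+1)}_{p^r}].\]
They are natural in the $T(h)$-local $\mathbb{E}_1$-ring $B$, equivariant for $(\bZ/p^r)^\times$, and compatible as $r$ varies. Apply this once to $B \otimes \bS^{(h)}_s$ with $p^r=q$, and once to $B$ with $p^r=qp^s$. The two left sides agree, and taking $\Delta$-fixed points of the two right sides gives a natural equivalence of towers
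\[LK\big(B \otimes \bS^{(h)}_\bullet\big) \simeq LK(B) \otimes \bS^{(h+1)}_\bullet.\]
\end{rmk}

We can now prove Theorem \ref{thm:main}, whose statement we repeat.

\begin{thm}
For every prime $p$ and every height $h \ge 1$, there is an equivalence
\[L\NK\big(\bS^{(h)}_\infty;\gamma\big) \simeq \bigoplus_{k \ge 1,\;p \nmid k}\Sigma\,\bD_{h+1}.\]
\end{thm}

\begin{proof}
Write $A_s=\bS^{(h)}_s$ and $B_s=L_{T(h)}(A_s[t;\gamma])$, and take $R_s=\bS^{(h+1)}_s$. Since $A_s$ is Galois, there is an equivalence
\[A_s \otimes A_s \longrightarrow \bS^{\bZ/p^s} \otimes A_s, \qquad a \otimes b \longmapsto (\gamma^i(a)\,b)_{i \in \bZ/p^s}.\]
This is the map from $A_s \otimes A_s$ to the coinduction of $A_s$ along the diagonal $C_{p^s} \to C_{p^s} \times C_{p^s}$ that is adjoint to multiplication. It is therefore $C_{p^s} \times C_{p^s}$-equivariant and compatible with $s$. It carries the action on the first tensor factor to translation on $\bS^{\bZ/p^s}$. It carries the action on the second factor to the diagonal action, in which $C_{p^s}$ acts on $\bS^{\bZ/p^s}$ by the opposite translations. (The direction of these translations played no role above.)

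Adjoin $t$ using the action on the first factor. We obtain an equivalence of towers of $T(h)$-local rings
\[B_s \otimes A_s \simeq L_{T(h)}Q_s \otimes A_s,\]
where $C_{p^s}$ acts only on $A_s$ on the left, and diagonally on the right. Applying Remark \ref{rmk:redshift} to both sides gives an equivalence of towers
\[LK(B_s) \otimes R_s \simeq LK(L_{T(h)}Q_s) \otimes R_s.\]
The action on $LK(B_s)$ is trivial, so by Lemma \ref{lem:Phi}(2) the fixed points of the left side are $LK(B_s)$. All of these equivalences are compatible with setting $t=0$. Using purity, we conclude that
\[L\NK(A_s;\gamma) \simeq \big(L\widetilde{K}(L_{T(h)}Q_s) \otimes R_s\big)^{hC_{p^s}},\]
compatibly with $s$.

The functor $K$ commutes with filtered colimits of rings. By purity, $T(h)$-localizing an $L_h^f$-local ring does not change $LK$. The colimit of the left side is therefore $L\NK(A_\infty;\gamma)$. The colimit of the right side is given by Theorem \ref{thm:general}.
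\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Consider the fiber sequence $\bD_{h+1} \to \bS_{T(h+1)} \to \bS^{\mathrm{cyc}}_{T(h+1)}$. By Theorem \ref{thm:general}, the first term lies in the thick tensor ideal generated by $LK(\bS_{T(h)})$. By Corollary \ref{cor:identification}, the last term lies in the thick tensor ideal generated by $\bS^{(h+1)}_\infty$. So the two rings together generate the unit. In particular, a $T(h+1)$-local spectrum killed by both of them is zero, which is the statement about Bousfield classes.
\end{proof}

\end{document}
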